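\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm,top=3.1cm,bottom=3.1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title[Nodal solutions concentrating on orthogonal spheres]
{A short proof of the concentration of nodal solutions on orthogonal spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for
$$
-\e^2\Delta u+|x|^\eta u=|x|^\eta f(u)
$$
in an annulus of $\R^{2N}$, $N\ge2$, where $f$ may be supercritical. Liu, Wei and Zhang found nodal solutions with two positive and two negative peaks, which concentrate on orthogonal spheres of dimension $N-1$. The spheres approach the inner boundary if $\eta<2$, the outer boundary if $\eta>2$, and explicit interior positions if $\eta=2$. We give a short proof of these results under the same hypotheses. It rests on one inequality, which comes from the convexity of the primitive of $f$. This inequality counts the peaks, and it also gives the exponentially small lower bound that locates them when $\eta=2$. No information on the nodal set is needed.
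\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem
\begin{equation}\label{main}
\begin{cases}
-\e^2\Delta u+|x|^\eta u=|x|^\eta f(u)&\text{in } A=\{x\in\R^{2N}:\ a<|x|<b\},\\
u=0&\text{on }\partial A,
\end{cases}
\end{equation}
where $N\ge2$, $0<a<b$, $\eta\in\R$ and $\e>0$ is small. The growth of $f$ is subcritical in dimension $N+1$, and so it may be supercritical in dimension $2N$.

The model for such problems is the subcritical equation $-\e^2\Delta u+u=f(u)$ in a bounded domain $\Omega$. After the work of Ni and Takagi \cite{NT} on the Neumann problem, Ni and Wei \cite{NW} proved that a least energy solution of the Dirichlet problem has one peak, which asymptotically maximizes the distance to $\partial\Omega$. Del Pino and Felmer \cite{DF} found a shorter proof, which needs no nondegeneracy assumption and uses Schwarz symmetrization and the asymptotics of the least energy in large balls. Noussair and Wei \cite{NoW} showed that a least energy nodal solution has one positive peak $P$ and one negative peak $Q$. Their location is governed by the quantity $\min\{\frac12|P-Q|,\dist(P,\partial\Omega),\dist(Q,\partial\Omega)\}$.

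In an annulus, solutions may also concentrate on spheres. Ambrosetti, Malchiodi and Ni \cite{AMN} obtained radial solutions of this kind. Ruf and Srikanth \cite{RS} used the Hopf fibration to obtain concentration on a circle in $\R^4$. Pacella and Srikanth \cite{PS} introduced a reduction from $\R^{2N}$ to $\R^{N+1}$, and found positive and nodal solutions concentrating on one or two spheres of dimension $N-1$. By imposing a further reflection symmetry, Manna and Srikanth \cite{MS} obtained positive solutions concentrating on two orthogonal spheres. The reduction has recently been applied to Hamiltonian systems by Zhang, Zhang and Zhong \cite{ZZZ}.

Liu, Wei and Zhang \cite{LWZ} studied the least energy nodal solutions of \eqref{main} in the symmetry class of \cite{MS}, and showed that they have four peaks. Our purpose is to give a short proof of their two main theorems. As in \cite{LWZ}, we assume that $f\in C^1(\R,\R)$ satisfies the following conditions.
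\begin{itemize}
\item[($f_1$)] $f$ is odd, $f(t)/t\to0$ as $t\to0$, and $f(t)/t^{p-1}\to0$ as $t\to+\infty$ for some $p\in\big(2,\frac{2N+2}{N-1}\big)$.
\item[($f_2$)] For some $\mu>1$ and all $t\ne0$, one has $t^2f'(t)\ge\mu tf(t)>0$.
\end{itemize}

\begin{remark}\label{rem:f}
Put $F(t)=\int_0^tf$ and $H(t)=\frac12tf(t)-F(t)$. By ($f_2$), $F$ is convex, $f(t)/t^\mu$ is nondecreasing for $t>0$, and $tf(t)\ge(1+\mu)F(t)$. Hence $f(t)/t$ increases strictly from $0$ to $\infty$ on $(0,\infty)$, $F(t)/t^2\to\infty$ as $t\to\infty$, and $H(t)\ge\frac{\mu-1}{2(\mu+1)}tf(t)$. Moreover,
\begin{equation}\label{pointwise}
\frac{s^2}{2}\,tf(t)-F(st)\le H(t)\qquad\text{for } s\ge0,\ t\in\R,
\end{equation}
and the inequality is strict if $t\ne0$ and $s\ne1$. Indeed, for $t\neq0$ and $s>0$ the $s$-derivative of the left side has the sign of $1-s$.
\end{remark}

Set $n=N+1\ge3$. The last hypothesis concerns the limit problem
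\begin{equation}\label{limit}
-\Delta u+u=f(u)\quad\text{in }\R^n,\qquad u>0,\qquad u\in H^1(\R^n).
\end{equation}
\begin{itemize}
\item[($f_3$)] Up to translations, \eqref{limit} has exactly one solution $U$. It is radial, and it decays exponentially together with its first and second derivatives.
\end{itemize}

Write $x=(x',x'')\in\R^N\times\R^N$, with $|x'|=r\cos\theta$, $|x''|=r\sin\theta$ and $\theta\in[0,\pi/2]$. The set
$$
\Sigma(r)=\{|x'|=r,\ x''=0\}\cup\{x'=0,\ |x''|=r\}
$$
consists of two orthogonal spheres of dimension $N-1$, at the angles $\theta=0$ and $\theta=\pi/2$. We say that solutions $u_\e$ of \eqref{main} have \emph{exactly two positive and two negative peaks, with radii $r_\e^+$ and $r_\e^-$}, if the following hold.
\begin{itemize}
\item[(a)] The set of positive local maximum points of $u_\e$ is $\Sigma(r_\e^+)$, and the set of negative local minimum points is $\Sigma(r_\e^-)$.
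\item[(b)] The values of $u_\e$ on $\Sigma(r_\e^\pm)$ tend to $\pm U(0)$ as $\e\to0$. For each $\tau>0$ there is $R>0$ such that, for small $\e$, $|u_\e|<\tau$ outside the $R\e$-neighbourhood of $\Sigma(r_\e^+)\cup\Sigma(r_\e^-)$.
\end{itemize}
The next two statements are Theorems 1.2 and 1.3 of \cite{LWZ}.

\begin{theorem}\label{thm:boundary}
Let $(f_1)$--$(f_3)$ hold and let $\eta\ne2$. For all small $\e$, problem \eqref{main} has a nonradial nodal solution $u_\e$ with exactly two positive and two negative peaks. As $\e\to0$, both radii $r_\e^\pm$ tend to $a$ if $\eta<2$, and to $b$ if $\eta>2$.
\end{theorem}

\begin{theorem}\label{thm:interior}
Let $(f_1)$--$(f_3)$ hold and let $\eta=2$. For all small $\e$, problem \eqref{main} has a nonradial nodal solution $u_\e$ with exactly two positive and two negative peaks, and
$$
r_\e^+\to\tfrac12\sqrt{3a^2+b^2},\qquad r_\e^-\to\tfrac12\sqrt{a^2+3b^2}\qquad\text{as }\e\to0.
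$$
For the solutions $-u_\e$ the two limits are exchanged.
\end{theorem}

We use the same solutions as \cite{LWZ}, but we treat their positive and negative parts as functions on the whole space. Let $J$ be the energy of \eqref{limit}, $m$ its ground state level and $G$ the fundamental solution of $-\Delta+1$. We show in Lemma \ref{lem:key} that every nonzero $w\ge0$ in $H^1(\R^n)$ has a positive multiple $sw$ with
\begin{equation}\label{key}
J(sw)\ge m+\tfrac12\,\|sw-G*f(sw)\|_{H^1}^2 .
\end{equation}
It follows that a nontrivial nonnegative subsolution carries energy at least $m$, with equality only for translates of $U$. This is enough to count the peaks. It replaces the Morse index estimate, the straightening of the boundary, the Liouville theorem in a half-space and the study of nodal domains in \cite{LWZ}. Next, $G*f(sw)$ is positive and decays no faster than $G$. So if $w$ vanishes on half of a unit ball at distance $d$ from its peak, then \eqref{key} gives an energy excess of at least $e^{-(2+o(1))d}$. For a nodal solution, either the positive or the negative part vanishes on half of the unit ball midway between the peaks, whatever the nodal set looks like. This gives the lower bound for $\eta=2$.

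In Section 5 of the arXiv version of \cite{LWZ}, that lower bound is sought by cutting off the solution at the radius $R$ of the largest ball about a peak that lies in its nodal domain. An analysis of radial solutions in that ball gives a gain of order $e^{-2(1+\delta)R/\e}$, while the cut-off error is bounded by a term of order $e^{-2(1-\delta)R/\e}$. We do not see how the gain absorbs this error. Our argument needs neither this cut-off nor the problem in a ball.

Several ingredients are borrowed. The reduction is that of \cite{PS}. The minimization on the nodal Nehari set comes from \cite{CCN,BWW}, and we follow the variant in \cite{LWW}. Counting peaks by their energy, and locating them by comparing exponentially small terms, go back to \cite{NT,NW,NoW,DF}. A local estimate for solutions extended by zero is also used in \cite{ZZZ}, and the weighted estimate in Lemma \ref{lem:cut} is Agmon's \cite{Ag}. The convexity inequality \eqref{descent} behind \eqref{key} is standard for differences of convex functionals; compare \cite{To}. We have not seen it used to locate peaks, and this use is the main point of the paper.

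Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the scalar product and norm of $H^1(\R^n)$, and $v^\pm=\max\{\pm v,0\}$. Functions in $H^1_0$ are extended by zero, and integrals without a domain are over $\R^n$. Positive constants $c,C$ do not depend on $\e$. Section \ref{sec:prel} contains the reduction, the existence of the solutions and the proof of \eqref{key}. The energy estimates are in Section \ref{sec:energy}, and the two theorems are proved in Sections \ref{sec:boundary} and \ref{sec:interior}.

\section{Preliminary results}\label{sec:prel}

We first recall the reduction of \cite{PS}. Let $\rho_0=a^2/2$, $\rho_1=b^2/2$ and
$$
\Omega=\{z=(\bar z,z_n)\in\R^N\times\R:\ \rho_0<|z|<\rho_1\}.
$$
Given $\tilde v\in C^2(\overline\Omega)$ depending only on $|\bar z|$ and $z_n$, define $u$ on $\overline A$ by
\begin{equation}\label{lift}
u(x)=\tilde v(z),\qquad z_n+i|\bar z|=\tfrac12\big(|x'|+i|x''|\big)^2 .
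\end{equation}
Then $u$ is of class $C^2$, because we may take $\bar z=|x''|x'$ where $x''\ne0$, and $\bar z=|x'|x''$ where $x'\ne0$. The polar coordinates of $z$ are $\rho=r^2/2$ and $\varphi=2\theta$, so
\begin{align*}
\Delta u&=u_{rr}+\frac{2N-1}{r}u_r+\frac{u_{\theta\theta}+2(N-1)\cot(2\theta)\,u_\theta}{r^2}\\
&=2\rho\Big(\tilde v_{\rho\rho}+\frac N\rho\tilde v_\rho+\frac{\tilde v_{\varphi\varphi}+(N-1)\cot(\varphi)\,\tilde v_\varphi}{\rho^2}\Big)=2|z|\,\Delta\tilde v .
\end{align*}
By continuity, $\Delta u=2|z|\Delta\tilde v$ also at $\theta=0,\pi/2$. The correspondence between $(|x'|,|x''|)$ and $(z_n,|\bar z|)$ is bi-Lipschitz. Hence it preserves local extrema. The pair of points $(0,\pm\rho)$ corresponds to $\Sigma(\sqrt{2\rho})$.

Put $\rho_*=\rho_0$ if $\eta\le2$ and $\rho_*=\rho_1$ if $\eta>2$, and let $K(z)=(|z|/\rho_*)^{\eta/2-1}$ on $\overline\Omega$. Then $c\le K\le1$. If $\eta\ne2$, then $K(z)=1$ exactly when $|z|=\rho_*$. We extend $K$ to a radial Lipschitz function on $\R^n$ with the same range. From now on we write $\e$ for $(2\rho_*)^{(2-\eta)/4}\e$, and we set $\Omega_\e=\e^{-1}\Omega$, $K_\e(y)=K(\e y)$ and $v(y)=\tilde v(\e y)$. Then $u$ solves \eqref{main} if and only if
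\begin{equation}\label{reduced}
-\Delta v+K_\e v=K_\e f(v)\quad\text{in }\Omega_\e,\qquad v=0\quad\text{on }\partial\Omega_\e .
\end{equation}
This problem is subcritical, since $p<2^*=2n/(n-2)$.

Let $X_\e$ be the space of functions in $H^1_0(\Omega_\e)$ that depend only on $|\bar y|$ and $|y_n|$. Define
\begin{gather*}
J_\e(v)=\frac12\int\big(|\nabla v|^2+K_\e v^2\big)-\int K_\e F(v),\\
\mathcal N_\e=\{v\in X_\e:\ v^\pm\ne0,\ J_\e'(v^\pm)v^\pm=0\},\qquad c_\e=\inf_{\mathcal N_\e}J_\e .
\end{gather*}
By Remark \ref{rem:f}, for each $w\ne0$ there is $t>0$ such that $J_\e'(sw)w$ has the sign of $t-s$ for all $s>0$. In particular $\mathcal N_\e\neq\emptyset$. The same remark gives, for $v\in\mathcal N_\e$ and $s,t\ge0$,
\begin{equation}\label{nehari}
J_\e(v)=\int K_\e H(v)\ge c\|v\|^2,\qquad J_\e(sv^+-tv^-)\le J_\e(v).
\end{equation}

\begin{lemma}\label{lem:exist}
The infimum $c_\e$ is attained at a classical solution $v_\e\in\mathcal N_\e$ of \eqref{reduced}.
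\end{lemma}

\begin{proof}
A minimizing sequence $(v_j)$ is bounded, by \eqref{nehari}. By ($f_1$) and the Sobolev inequality, $\|v_j^\pm\|_{L^p}\ge c$. Along a subsequence, $v_j^\pm\to w^\pm$ weakly in $H^1$ and strongly in $L^p$, where $w\in X_\e$ and $w^\pm\ne0$. Choose $s,t>0$ with $v:=sw^+-tw^-\in\mathcal N_\e$. By \eqref{nehari}, $J_\e(v)\le\liminf J_\e(sv_j^+-tv_j^-)\le c_\e$. So $v$ is a minimizer.

Suppose that $J_\e'(v)\phi<0$ for some $\phi\in X_\e$, and put $h=sv^+-tv^-+\lambda\phi$. There is $\delta\in(0,1)$ such that $J_\e'(h)\phi<0$ for $s,t\in[1-\delta,1+\delta]$ and $\lambda\in[0,\delta]$. By \eqref{nehari}, $J_\e(h)<c_\e$ for such parameters when $\lambda>0$. For $\lambda=0$ we have $h^\pm\ne0$, the function $J_\e'(h^+)h^+$ has opposite signs on the sides $s=1\pm\delta$ of the square, and $J_\e'(h^-)h^-$ has opposite signs on the sides $t=1\pm\delta$. By continuity, this remains true for small $\lambda>0$. The Poincar\'e--Miranda theorem then gives a common zero $(s,t)$ of the two functions. There $h\in\mathcal N_\e$ and $J_\e(h)<c_\e$, which is impossible.

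Thus $v$ is a critical point of $J_\e$ on $X_\e$. By symmetric criticality \cite{Wi} and subcritical regularity, it is a solution of \eqref{reduced} in $C^2(\overline{\Omega_\e})$.
\end{proof}

We turn to the limit problem. For $w\in H^1(\R^n)$ let
$$
J(w)=\frac12\|w\|^2-\int F(w),\qquad \Lambda(w)=\sup_{t>0}J(tw),\qquad m=\inf\{J(w):\ w\ne0,\ J'(w)w=0\}.
$$
We use the classical fact that under ($f_1$) and ($f_2$) the infimum $m$ is positive and attained \cite{Ra,SW}. The fundamental solution of $-\Delta+1$ is
\begin{equation}\label{kernel}
G(y)=\int_0^\infty(4\pi t)^{-n/2}e^{-t-|y|^2/(4t)}\,dt\ \ge\ c\,(1+|y|)^{-n/2}e^{-|y|}.
\end{equation}
The lower bound follows by keeping only the interval $|y|/2\le t\le|y|/2+1$.

\begin{lemma}\label{lem:key}
If $w\in H^1(\R^n)$, $w\ge0$ and $w\ne0$, then \eqref{key} holds for some $s>0$.
\end{lemma}

\begin{proof}
For $s>0$ let $g=g_s=G*f(sw)$, so that $\langle g,\phi\rangle=\int f(sw)\phi$ for all $\phi\in H^1(\R^n)$. Since $F$ is convex,
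$$
\int F(g)-\int F(sw)\ge\int f(sw)(g-sw)=\langle g,g-sw\rangle .
$$
Therefore
\begin{equation}\label{descent}
J(sw)-J(g)\ge\tfrac12\|sw\|^2-\tfrac12\|g\|^2+\langle g,g-sw\rangle=\tfrac12\|sw-g\|^2 .
\end{equation}
The path $s\mapsto g_s$ is continuous in $H^1(\R^n)\setminus\{0\}$ and tends to $0$ as $s\to0$. So $J'(g_s)g_s>0$ for small $s$, by ($f_1$). For large $s$ we have $J'(g_s)g_s\le2J(g_s)\le2J(sw)<0$. Hence $J'(g_s)g_s=0$ for some $s>0$. For this $s$ we have $J(g_s)\ge m$, and \eqref{descent} gives \eqref{key}.
\end{proof}

\begin{lemma}\label{lem:U}
The following statements hold.
\begin{itemize}
\item[(i)] Let $w\in H^1(\R^n)$, $w\ge0$, $w\ne0$ and $\|w\|^2\le\int f(w)w$. Then $\int H(w)\ge m$, with equality if and only if $w$ is a translate of $U$.
\item[(ii)] $U'(r)<0$ for $r>0$, and the Hessian $D^2U(0)$ is negative definite.
\end{itemize}
\end{lemma}

\begin{proof}
(i) With $s$ as in Lemma \ref{lem:key}, inequality \eqref{pointwise} gives
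$$
m+\tfrac12\|sw-G*f(sw)\|^2\le J(sw)\le\int\Big(\frac{s^2}2f(w)w-F(sw)\Big)\le\int H(w).
$$
If $\int H(w)=m$, then $s=1$ and $w=G*f(w)$. So $w$ solves \eqref{limit} and is a translate of $U$. Applying this to the absolute value of a minimizer for $m$, we see that $\int H(U)=m$.

(ii) The radial equation shows that $\frac12U'^2-\frac12U^2+F(U)$ is nonincreasing in $r$. It tends to $0$ at infinity, so it is nonnegative. At any zero of $U'$, including $r=0$, we therefore have $U^2\le2F(U)<f(U)U$. Thus $\Delta U<0$ and $U''<0$ there. It follows that $U''(0)<0$ and that $U'$ has no first positive zero.
\end{proof}

\section{The energy estimates}\label{sec:energy}

We will consider functions $w\in H^1(\R^n)$ such that, for some constants $M,\gamma>0$ and some point $P$,
\begin{equation}\label{class}
w\ge0,\qquad\|w\|\le M,\qquad w\ge\gamma\ \text{ on }B_1(P).
\end{equation}
For $\kappa\in(0,1)$, fix $\tau_\kappa>0$ such that $f(t)\le\frac12(1-\kappa^2)t$ on $[0,\tau_\kappa]$. The first lemma bounds the cost of a cut-off.

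\begin{lemma}\label{lem:cut}
Let $w=U$, or let $\eta=2$ and $w=v_\e^\pm$. Assume \eqref{class}. Let $\chi:\R^n\to[0,1]$ be $1$-Lipschitz and equal to $1$ on $B_1(P)$, and suppose that $\nabla\chi=0$ a.e.\ in the $\ell$-neighbourhood of $S=\{w\ge\tau_\kappa\}$. Then $\|\chi w\|^2\le2M^2$ and
$$
\Lambda(\chi w)\le\int_{\{\chi>0\}}H(w)+Ce^{-2\kappa\ell},\qquad C=C(\kappa,M,\gamma).
$$
\end{lemma}

\begin{proof}
For bounded Lipschitz $\phi$, testing the equation with $\phi^2w$ gives
\begin{equation}\label{ims}
\|\phi w\|^2=\int\phi^2f(w)w+\int|\nabla\phi|^2w^2 .
\end{equation}
In particular, $\int f(w)w\le M^2$. Take $\phi=\exp(\kappa\min\{\dist(\cdot,S),\ell\})$. Since $|\nabla\phi|\le\kappa\phi$ and $\phi=1$ on $S$,
$$
(1-\kappa^2)\int\phi^2w^2\le\int\phi^2f(w)w\le M^2+\frac{1-\kappa^2}{2}\int\phi^2w^2 .
$$
Hence $\int|\nabla\chi|^2w^2\le e^{-2\kappa\ell}\int\phi^2w^2\le Ce^{-2\kappa\ell}$.

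Now take $\phi=\chi$ in \eqref{ims}. We get $\|\chi w\|^2\le2M^2$, and so $J(t\chi w)\le t^2M^2-|B_1|F(t\gamma)<0$ for $t\ge t_0(M,\gamma)$. For $t\le t_0$ we apply \eqref{pointwise} with $s=t\chi(y)$:
$$
J(t\chi w)=\int\Big(\frac{(t\chi)^2}{2}f(w)w-F(t\chi w)\Big)+\frac{t^2}2\int|\nabla\chi|^2w^2\le\int_{\{\chi>0\}}H(w)+Ce^{-2\kappa\ell}.\qedhere
$$
\end{proof}

Set $L=(\rho_1-\rho_0)/4$.

\begin{lemma}\label{lem:upper}
We have $\limsup_{\e\to0}c_\e\le4m$. If $\eta=2$ and $\kappa\in(0,1)$, then $c_\e\le4m+C_\kappa e^{-2\kappa L/\e}$ for small $\e$.
\end{lemma}

\begin{proof}
Let $U_R(y)=\min\{1,(R-|y|)^+\}\,U(y)$. The set $\{U\ge\tau_\kappa\}$ is bounded and $\int H(U)=m$. So Lemma \ref{lem:cut} gives $\Lambda(U_R)\le m+C_\kappa e^{-2\kappa R}$ for large $R$.

For $R\le L/\e$, let $Z_1,Z_2\in\Omega_\e$ be the points of the positive $y_n$-axis at distances $R$ and $3R$ from the sphere $|y|=\rho_*/\e$. The four balls $B_R(\pm Z_i)$ are disjoint and lie in $\Omega_\e$. The functions $\psi_i=U_R(\cdot-Z_i)+U_R(\cdot+Z_i)$ belong to $X_\e$, and $t_1\psi_1-t_2\psi_2\in\mathcal N_\e$ for suitable $t_1,t_2>0$. Hence
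$$
c_\e\le2\sum_{i=1}^2\max_{t>0}J_\e\big(tU_R(\cdot-Z_i)\big).
$$
For fixed $R$ we have $K_\e\to1$ uniformly on the four balls, so the right side tends to $4\Lambda(U_R)$. Letting $R\to\infty$ proves the first assertion. If $\eta=2$, then $J_\e=J$ and we take $R=L/\e$.
\end{proof}

By \eqref{nehari} and Lemma \ref{lem:upper}, $\|v_\e\|\le C$ for small $\e$. A \emph{peak} of $v_\e^+$ or of $v_\e^-$ is a local maximum point of that function at which it is positive. The next lemma shows that each peak carries energy at least $m$. Since $f$ is odd, it applies to $v_\e^-$ as well.

\begin{lemma}\label{lem:peak}
Let $\e\to0$ along a sequence, let $P_\e$ be a peak of $v_\e^+$, and put $w_\e=v_\e^+(P_\e+\cdot)$. Then $\|w_\e\|_{L^\infty}\le C$. Along a subsequence, $K_\e(P_\e)\to k\in(0,1]$, $w_\e\to w$ weakly in $H^1(\R^n)$ and a.e., and
\begin{equation}\label{mass}
\lim_{R\to\infty}\liminf_{\e\to0}\int_{B_R(P_\e)}K_\e H(v_\e^+)\ge k\int H(w)\ge m .
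\end{equation}
If $k\int H(w)=m$, then $k=1$ and $w$ is a translate of $U$.
\end{lemma}

\begin{proof}
For $0\le\phi\in C_c^\infty(\R^n)$, test \eqref{reduced} with $\phi\min\{jv_\e^+,1\}\in H^1_0(\Omega_\e)$. Drop the nonnegative term $j\int_{\{0<v_\e<1/j\}}\phi|\nabla v_\e|^2$ and let $j\to\infty$. This shows that
\begin{equation}\label{sub}
-\Delta v_\e^++K_\e v_\e^+\le K_\e f(v_\e^+)\qquad\text{weakly in all of }\R^n .
\end{equation}
Thus $-\Delta w_\e\le V_\e w_\e$ with $V_\e=C(1+w_\e^{p-2})$. On unit balls, $V_\e$ is uniformly bounded in $L^q$, where $q=2^*/(p-2)>n/2$. For nonnegative $H^1$ subsolutions with such a potential, Moser's local estimate \cite[Theorem 4.1]{HL} states that
$$
\sup_{B_{1/2}(y)}w_\e\le C\|w_\e\|_{L^2(B_1(y))},\qquad y\in\R^n,
$$
with $C$ depending only on $n$, $q$ and the $L^q$ bound. This gives the bound in $L^\infty$. Also $\Delta v_\e(P_\e)\le0$, so $f(w_\e(0))\ge w_\e(0)>0$, and $w_\e(0)\ge c$ by ($f_1$). Hence $\|w_\e\|_{L^2(B_1)}\ge c$, and the weak limit $w$ is not zero.

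Since $K_\e(P_\e+\cdot)\to k$ locally uniformly, \eqref{sub} gives $-\Delta w+kw\le kf(w)$. So $\hat w(y)=w(y/\sqrt k)$ satisfies $-\Delta\hat w+\hat w\le f(\hat w)$, and therefore $\|\hat w\|^2\le\int f(\hat w)\hat w$. By Lemma \ref{lem:U}(i),
$$
k\int H(w)=k^{1-n/2}\int H(\hat w)\ge k^{1-n/2}m\ge m .
$$
As $n\ge3$, equality forces $k=1$, and then $w$ is a translate of $U$. The first inequality in \eqref{mass} is Fatou's lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:boundary}}\label{sec:boundary}

The following description of $v_\e$ holds for every $\eta\in\R$.

\begin{proposition}\label{prop:four}
For small $\e$ there are points $P_\e,Q_\e$ on the positive $y_n$-axis with the following properties.
\begin{itemize}
\item[(i)] The peaks of $v_\e^+$ are exactly $\pm P_\e$, and those of $v_\e^-$ are exactly $\pm Q_\e$.
\item[(ii)] As $\e\to0$, $K_\e(P_\e)$ and $K_\e(Q_\e)$ tend to $1$, and $v_\e(P_\e+\cdot)$ and $-v_\e(Q_\e+\cdot)$ tend to $U$ in $C^2_{\rm loc}(\R^n)$.
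\item[(iii)] For each $\tau>0$ there is $R$ such that, for small $\e$, $|v_\e|<\tau$ outside the balls $B_R(\pm P_\e)$ and $B_R(\pm Q_\e)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P_\e$ and $Q_\e$ be maximum points of $v_\e^+$ and $v_\e^-$. It suffices to verify (i) and (ii) along a subsequence of any given sequence $\e\to0$, so we pass to subsequences freely. Since $v_\e$ is even, $-P_\e$ and $-Q_\e$ are also peaks, and $|P_\e|,|Q_\e|>\rho_0/\e\to\infty$. By \eqref{mass}, each of the two integrals $\int K_\e H(v_\e^\pm)$ has lower limit at least $2m$. Their sum is $c_\e$, so Lemma \ref{lem:upper} gives
\begin{equation}\label{twom}
\int K_\e H(v_\e^\pm)\to2m .
\end{equation}
We now argue for $v_\e^+$; the argument for $v_\e^-$ is the same.

By \eqref{twom}, equality holds in \eqref{mass}. So $K_\e(P_\e)\to1$ and $v_\e^+(P_\e+\cdot)\to U(\cdot-\xi)$ a.e., for some $\xi$. This limit is positive everywhere. Hence $\dist(P_\e,\partial\Omega_\e)\to\infty$, since otherwise the limit would vanish on a half-space. The functions $v_\e(P_\e+\cdot)$ are thus uniformly bounded solutions on larger and larger balls. By interior $W^{2,q}$ and Schauder estimates, they converge in $C^2_{\rm loc}$. The positive part of the limit is $U(\cdot-\xi)>0$, so the limit is $U(\cdot-\xi)$ itself. Its gradient vanishes at $0$, and Lemma \ref{lem:U}(ii) gives $\xi=0$. This proves (ii).

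Suppose that $v_\e^+$ has a further peak $P_\e'\ne\pm P_\e$. If both $|P_\e'-P_\e|$ and $|P_\e'+P_\e|$ tend to infinity, then \eqref{mass} gives $\liminf\int K_\e H(v_\e^+)\ge3m$, contrary to \eqref{twom}. So, after replacing $P_\e'$ by $-P_\e'$ if necessary, we may assume that $P_\e'-P_\e$ converges. Its limit is a critical point of $U$, hence it is $0$. But $D^2U(0)$ is negative definite, so $v_\e$ is strictly concave on a ball of fixed radius about $P_\e$, and cannot have two critical points there. Thus $\pm P_\e$ are the only peaks. The set of peaks is invariant under rotations about the $y_n$-axis, and a point off this axis has an infinite orbit because $N\ge2$. So $P_\e$ lies on the axis, and by evenness we may take it on the positive half. This proves (i).

For (iii), choose $R$ with $U(R)<\tau$. For small $\e$, (ii) shows that $|v_\e|<\tau$ on the boundaries of the four balls. If $|v_\e|\ge\tau$ somewhere outside them, then the maximum of $|v_\e|$ over their complement is attained at a fifth peak, contrary to (i).
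\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $u_\e$ be the solution of \eqref{main} that corresponds to $v_\e$ through \eqref{lift}. By Proposition \ref{prop:four}, it satisfies (a) and (b) with
\begin{equation}\label{radii}
r_\e^+=\sqrt{2\e|P_\e|},\qquad r_\e^-=\sqrt{2\e|Q_\e|}.
\end{equation}
By (a), it is nodal and nonradial. So far $\eta$ was arbitrary. If $\eta\ne2$, then $K=1$ on $\overline\Omega$ only where $|z|=\rho_*$. So Proposition \ref{prop:four}(ii) gives $\e|P_\e|\to\rho_*$ and $\e|Q_\e|\to\rho_*$. Hence $r_\e^\pm\to\sqrt{2\rho_*}$, which is $a$ if $\eta<2$ and $b$ if $\eta>2$.
\end{proof}

\section{Proof of Theorem \ref{thm:interior}}\label{sec:interior}

In this section $\eta=2$, so $K_\e\equiv1$ and $J_\e=J$. We first deduce from \eqref{key} that it costs energy to vanish near a given point.

\begin{lemma}\label{lem:gap}
Let $w$ satisfy \eqref{class} and vanish on a set $E\subset B_1(Z)$ with $|E|\ge\frac12|B_1|$. Then for each $\kappa\in(0,1)$,
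$$
\Lambda(w)\ge m+c\,e^{-2|Z-P|/\kappa},\qquad c=c(\kappa,M,\gamma)>0 .
$$
\end{lemma}

\begin{proof}
Take $s$ from Lemma \ref{lem:key} and put $g=G*f(sw)$. Since $m\le J(sw)\le\frac12s^2M^2$, we have $s\ge s_0:=\sqrt{2m}/M$. By \eqref{kernel}, for $y\in B_1(Z)$,
$$
g(y)\ge f(s_0\gamma)\int_{B_1(P)}G(y-\zeta)\,d\zeta\ge c\,e^{-|Z-P|/\kappa}.
$$
As $w=0$ on $E$, inequality \eqref{key} gives $\Lambda(w)\ge J(sw)\ge m+\frac12\int_Eg^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
We saw in Section \ref{sec:boundary} that $u_\e$ is nodal and nonradial, and satisfies (a) and (b) with the radii \eqref{radii}. Replacing $v_\e$ by $-v_\e$ if necessary, we may assume that $|P_\e|<|Q_\e|$. Let
$$
d_\e=\min\big\{\tfrac12|P_\e-Q_\e|,\ \dist(P_\e,\partial\Omega_\e),\ \dist(Q_\e,\partial\Omega_\e)\big\}.
$$
The points $P_\e$ and $Q_\e$ divide a radial segment of length $4L/\e$ into three pieces, of lengths at least $d_\e$, $2d_\e$ and $d_\e$. So $\e d_\e\le L$, and it suffices to prove that $\e d_\e\to L$. Indeed, we then have
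$$
\e|P_\e|\to\rho_0+L=\frac{3a^2+b^2}{8},\qquad\e|Q_\e|\to\rho_1-L=\frac{a^2+3b^2}{8},
$$
and \eqref{radii} gives the stated limits.

Fix $\kappa\in(0,1)$. Let $\chi(y)=\min\{1,y_n^+\}$ and $w_\pm=\chi v_\e^\pm$. We estimate $\Lambda(w_+)+\Lambda(w_-)$ from above and from below, for small $\e$.

By Proposition \ref{prop:four}(ii), $v_\e^+$ and $v_\e^-$ satisfy \eqref{class} at $P_\e$ and $Q_\e$ respectively, with $M$ and $\gamma$ independent of $\e$. All four peaks lie in $\{|y_n|\ge\rho_0/\e+d_\e\}$, and $\nabla\chi=0$ outside $\{0\le y_n\le1\}$. By Proposition \ref{prop:four}(iii) with $\tau=\tau_\kappa$, we may apply Lemma \ref{lem:cut} with $\ell=\rho_0/\e+d_\e-R-1$. Since $v_\e$ is even in $y_n$, we have $\int_{\{y_n>0\}}H(v_\e)=\frac12c_\e$. Therefore
\begin{equation}\label{above}
\Lambda(w_+)+\Lambda(w_-)\le\tfrac12c_\e+Ce^{-2\kappa(\rho_0/\e+d_\e)} .
\end{equation}
That lemma also shows that $w_+$ and $w_-$ satisfy \eqref{class}, with $\sqrt2M$ in place of $M$.

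Next, one of the functions $w_\pm$ vanishes on at least half of a ball $B_1(Z)$ whose centre is within distance $d_\e+1$ of its peak. If $d_\e=\frac12|P_\e-Q_\e|$, take $Z=\frac12(P_\e+Q_\e)$ and use $w_+w_-=0$. Otherwise $d_\e$ is the distance from $P_\e$ or $Q_\e$ to $\partial\Omega_\e$, and we take the unit ball that touches $\Omega_\e$ from outside at the nearest boundary point. We apply Lemma \ref{lem:gap} to this function. For the other one, $\Lambda\ge m$ by Lemma \ref{lem:key}. Hence
\begin{equation}\label{below}
\Lambda(w_+)+\Lambda(w_-)\ge2m+c\,e^{-2d_\e/\kappa}.
\end{equation}

Combining \eqref{above}, \eqref{below} and Lemma \ref{lem:upper}, we obtain
$$
c\,e^{-2d_\e/\kappa}\le Ce^{-2\kappa L/\e}+Ce^{-2\kappa(\rho_0/\e+d_\e)} .
$$
Let $d=\liminf_{\e\to0}\e d_\e$. Taking logarithms gives $d\ge\kappa^2\min\{L,\rho_0+d\}$, and letting $\kappa\to1$ gives $d\ge\min\{L,\rho_0+d\}$. Since $\rho_0>0$, this forces $d\ge L$. Thus $\e d_\e\to L$, as required.
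\end{proof}

\begin{remark}
The proof also gives the size of the energy excess. Let $\kappa$ be so close to $1$ that $L/\kappa<\kappa(\rho_0+L)$. Then \eqref{above} and \eqref{below} imply $c_\e-4m\ge c\,e^{-2L/(\kappa\e)}$ for small $\e$. Together with Lemma \ref{lem:upper}, this shows that $\e\log(c_\e-4m)\to-2L=-(b^2-a^2)/4$ when $\eta=2$.
\end{remark}

\end{document}
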